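\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\ins}{\mathsf{ins}}
\newcommand{\fac}{\mathsf{fac}}
\newcommand{\SVT}{\mathsf{SVT}}
\newcommand{\SSYT}{\mathsf{SSYT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
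\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Short proofs for the $\star$-crystal]{Short proofs for the $\star$-crystal and the $\star$-insertion\\ in the $0$-Hecke monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morse, Pan, Poh and Schilling showed that fully-commutative decreasing factorizations in the $0$-Hecke monoid form
a type $A$ crystal, which is compatible with the residue map from set-valued tableaux and is decomposed by their
$\star$-insertion. We give a short proof of these results from the classical crystal on words. The main
observation is that inserting a letter into a row is a power of one lowering operator. It follows that the insertion
tableau is the lowest weight element of a component and that the recording tableau is the crystal isomorphism.
No bumping lemma, reverse insertion or Knuth-type relations are needed.
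\end{abstract}

\maketitle

\section{Introduction}

The stable Grothendieck polynomial of a permutation $w$, which goes back to Lascoux and
Sch\"utzenberger~\cite{LS82} and Fomin and Kirillov~\cite{FK94}, is the generating function
\begin{equation}\label{eq.G}
	\mathfrak{G}_w(x_1,\dots,x_m;\beta)=\sum_{\bh}\beta^{|\wt(\bh)|-\ell(w)}x^{\wt(\bh)}
\end{equation}
of the factorizations $\bh$ of $w$ into $m$ decreasing words in the $0$-Hecke monoid. Fomin and Greene~\cite{FG98}
proved that it is Schur positive. Crystals explaining this positivity were found by Morse and Schilling~\cite{MS16} for
$\beta=0$, and by Monical, Pechenik and Scrimshaw~\cite{MPS21} for Grassmannian $w$. The second crystal lives on Buch's
set-valued tableaux~\cite{Buc02}; see~\cite{Kun24,JNS26,Shi26} for recent work on it.

For fully-commutative $w$, Morse, Pan, Poh and Schilling~\cite{MPPS20} defined operators $e_i^\star,f_i^\star$ and an
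insertion algorithm $\bh\mapsto(P^\star(\bh),Q^\star(\bh))$ on the factorizations themselves. They proved the following
(we use the numbering of the arXiv version).
\begin{enumerate}
\item[(A)] The residue map intertwines the operators on skew set-valued tableaux with $e_i^\star,f_i^\star$, and the
latter define a Stembridge crystal \cite[Theorem~2.17, Corollary~2.18]{MPPS20}.
\item[(B)] The $\star$-insertion is a bijection, $P^\star$ is constant on connected components, and $Q^\star$ commutes
with the crystal operators \cite[Theorem~3.16, Proposition~4.18, Theorem~4.22]{MPPS20}.
\end{enumerate}

Here we give simpler proofs of (A) (see Theorems~\ref{thm.res} and~\ref{thm.crystal}) and (B) (see
Theorem~\ref{thm.main}) in full generality. The relation with uncrowding~\cite[Theorem~4.29]{MPPS20} follows as well
(see Corollary~\ref{cor.uncrowd}). We take only definitions from~\cite{MPPS20,MPS21}, and the only crystal theory we
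quote is the decomposition of the crystal of words (Fact~\ref{fact}). The results of~\cite{MPPS20} on Hecke insertion
and on elements that are not fully-commutative are separate from (A) and (B), and we do not revisit them.

The larger saving is in (B). The original proof uses a row bumping lemma, reverse bumping, five Knuth-type relations
whose compatibility with insertion is checked case by case, an expression of $f_i^\star$ through these relations, and
a comparison of insertion paths. We replace all of this by one computation, Lemma~\ref{lem.key}, which shows that the
insertion is a walk in the crystal graph. The uniqueness of lowest weight elements does the rest.
For the ordinary RSK correspondence, this point of view is due to Danilov and Koshevoy~\cite{DK05} and van
Leeuwen~\cite{vL06}. The insertion tableau of a lowest weight factorization was already computed
in~\cite[Proposition~4.19]{MPPS20}, and~\cite{MS16} has the analogous picture for Edelman--Greene insertion.

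Our proof of (A) passes through set-valued tableaux, as the original one does, but involves no search for braids.
It adapts three known devices. The first is the correspondence between $321$-avoiding permutations and skew
shapes~\cite{BJS93,Buc02}. The second is the block argument for admissible readings of a tableau, as
in~\cite{BKK00}; compare~\cite{MS26} for square root crystals. The third is the reading word of Bandlow and
Morse~\cite{BM12}, which on one row is the hook tableau used in~\cite{MPS21}; see also~\cite{HS20}.

Section~\ref{sec.crystal} contains the proof of (A) and Section~\ref{sec.insertion} the proof of (B).
Uncrowding is treated in Section~\ref{sec.uncrowd}.

\section{The $\star$-crystal}
\label{sec.crystal}

After fixing notation in Section~\ref{sec.def}, we compare the readings of a set-valued tableau in
Section~\ref{sec.svt}. Reading by diagonals leads to the $\star$-operators in Section~\ref{sec.res}, and reading by rows
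leads to the crystal of words in Section~\ref{sec.word}.

\subsection{Words and decreasing factorizations}
\label{sec.def}

Tableaux are drawn in French notation, and $(r,c)$ is the cell in row $r$ and column $c$. The word $\row(T)$ lists the
rows of $T$ from top to bottom, each from left to right.

Let $u$ be a word in $[m]=\{1,\dots,m\}$ and let $1\leqslant i<m$. Regard each $i+1$ as an opening bracket and each $i$
as a closing bracket, and pair the brackets as usual. The operator $f_i$ turns the rightmost unpaired $i$ into $i+1$, and
$e_i$ turns the leftmost unpaired $i+1$ into $i$. The result is $0$ if there is no such letter. An element
killed by every $f_i$ is of \defn{lowest weight}. The following is classical; see~\cite[Chapters~3, 4 and~8]{BS17}.

\begin{fact}\label{fact}
Let $\nu$ be a partition with at most $m$ parts. Identified with their row words, the semistandard tableaux of shape
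$\nu$ with entries in $[m]$ form a connected component $\SSYT^m(\nu)$ of the crystal of words. It is a Stembridge crystal
with exactly one lowest weight element, whose weight is $(\nu_m,\dots,\nu_1)$. Taking the Schensted insertion tableau,
$u\mapsto\ins(u)$, maps each component of the crystal of words isomorphically onto some $\SSYT^m(\nu)$.
\end{fact}

The \defn{$0$-Hecke monoid} is generated by the positive integers, with relations $pp=p$, $pqp=qpq$, and $pq=qp$ for
$|p-q|>1$. Its elements correspond to permutations through reduced words. It acts on permutations in one-line notation:
the letter $x$ puts the values in positions $x,x+1$ in decreasing order. If the letters of a word for $w$ are applied to
the identity, rightmost letter first, the outcome is $w^{-1}$. Two values that become inverted during this process stay
inverted. The word is \defn{fully-commutative} if $w$, or equivalently $w^{-1}$, avoids the pattern $321$; this agrees with
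the definition by braids~\cite[Theorem~2.1]{BJS93}. Suffixes and reversals of fully-commutative words are thus
fully-commutative.

A \defn{decreasing factorization} $\bh=h^m\cdots h^1$ is a word cut into $m$ strictly decreasing, possibly empty, factors.
We identify each factor with its set of letters and put $\wt(\bh)=(|h^1|,\dots,|h^m|)$. The fully-commutative ones form
the set $\HH^{m,\star}$.

\begin{definition}[\cite{MPPS20}]\label{def.star}
List the letters of $h^{i+1}$ and $h^i$ together in increasing order, with the copy from $h^{i+1}$ first in case of a tie.
Pair them as brackets, those from $h^{i+1}$ opening and those from $h^i$ closing.
\begin{itemize}
\item Let $x$ be the largest unpaired letter of $h^i$. Then $f_i^\star$ adds $x$ to $h^{i+1}$. From $h^i$ it removes $x+1$
if $x+1\in h^i\cap h^{i+1}$, and $x$ otherwise.
\item Let $y$ be the smallest unpaired letter of $h^{i+1}$. Then $e_i^\star$ adds $y$ to $h^i$. From $h^{i+1}$ it removes
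$y-1$ if $y-1\in h^i\cap h^{i+1}$, and $y$ otherwise.
\end{itemize}
The result is $0$ if the required letter does not exist.
\end{definition}

The description of the pairing in~\cite{MPPS20} is obtained by treating the opening brackets from right to left:
each $b\in h^{i+1}$ takes the smallest available $a\in h^i$ with $a\geqslant b$.

\subsection{Set-valued tableaux}
\label{sec.svt}

Let $\SVT^m(\lambda/\mu)$ be the set of \defn{semistandard set-valued tableaux}: fillings of $\lambda/\mu$ by nonempty
subsets of $[m]$ in which every choice of one entry per cell is a semistandard tableau. We write $b^\leftarrow$ and
$b^\rightarrow$ for the left and right neighbors of a cell $b$.

\begin{definition}[\cite{MPS21,MPPS20}]\label{def.svt}
A column of $T$ has sign $-$ if it contains $i$ but no $i+1$, and sign $+$ if it contains $i+1$ but no $i$. We say that the
cell with this entry carries the sign. Pair the signs as brackets, with $+$ opening.
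\begin{itemize}
\item Let $b$ carry the rightmost unpaired $-$. Then $f_i$ adds $i+1$ to $b$. It removes $i$ from $b^\rightarrow$ if that
cell contains both $i$ and $i+1$, and from $b$ otherwise.
\item Let $b$ carry the leftmost unpaired $+$. Then $e_i$ adds $i$ to $b$. It removes $i+1$ from $b^\leftarrow$ if that
cell contains both $i$ and $i+1$, and from $b$ otherwise.
\end{itemize}
The result is $0$ if the required sign does not exist.
\end{definition}

The \defn{content} of the cell $(r,c)$ is $\ell+c-r$, where $\ell=\ell(\lambda)$ is the number of parts of $\lambda$.
The word $\diag(T)$ lists the diagonals of $T$ by increasing content, each from top to bottom. In both $\diag(T)$ and
$\row(T)$, the entries of a single cell are read in decreasing order.

\begin{lemma}\label{lem.blocks}
Let $T\in\SVT^m(\lambda/\mu)$, and let $D$ be the set of cells containing $i$ or $i+1$.
\begin{enumerate}
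\item In both $\row(T)$ and $\diag(T)$, the unpaired letters $i$ and $i+1$ are the entries that give the unpaired signs,
in the same order.
\item If $b$ carries a sign and has content $x$, then a cell of $D$ of content $x+1$ must be $b^\rightarrow$, and one of
content $x-1$ must be $b^\leftarrow$.
\item The operators $e_i$ and $f_i$ are mutually inverse partial maps of $\SVT^m(\lambda/\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A column has at most two cells in $D$. If $(r,c),(r',c')\in D$ with $r<r'$ and $c\leqslant c'$, then by semistandardness
the rectangle they span lies in $D$, so it has height two. Divide $D$ into \defn{blocks}: the maximal rectangles of height
two, and the remaining cells taken singly. The blocks occupy disjoint intervals of columns. Ordering them from left to
right, we have just seen that
\begin{equation}\label{eq.blocks}
	\text{each cell of a later block is strictly right of and weakly below each cell of an earlier one.}
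\end{equation}
A cell carrying a sign is a block, so (2) follows. It also follows that both words read the blocks one after another,
from left to right. In a block without a sign, every column has one $i+1$ and one $i$, and both words read the $i+1$
first. The brackets of such a block therefore pair among themselves, which proves (1).

For (3), let $b$ carry the rightmost unpaired $-$. If $b^\rightarrow$ contains $i$, then it is a block
by~\eqref{eq.blocks}, and it contains $i+1$ since otherwise it would carry a later unpaired $-$. So in $f_i(T)$ the cell
$b^\rightarrow$ never contains $i$. As the cell above $b$ is not in $D$, the filling $f_i(T)$ is semistandard. In the
sequence of signs, the chosen $-$ has become the leftmost unpaired $+$. Since $i+1\notin b^\leftarrow$, the operator $e_i$
undoes the move in both cases. The same holds with $e_i$ and $f_i$ exchanged, by rotating through $180^\circ$ and
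reversing the alphabet.
\end{proof}

\subsection{The residue map}
\label{sec.res}

The \defn{residue} of $T\in\SVT^m(\lambda/\mu)$ is the factorization $\res(T)=h^m\cdots h^1$ in which $h^k$ is the set of
contents of the cells containing $k$.

\begin{example}\label{ex.res}
The tableau
\[
\ytableausetup{boxsize=1.5em,centertableaux}
	T=\begin{ytableau} 1 & 24\\ \none & 1 & 24\end{ytableau}
\]
has contents $1,2$ in its top row and $3,4$ in its bottom row, so $\res(T)=(42)(\;)(42)(31)$.
\end{example}

\begin{proposition}\label{prop.res}
The map $\res$ is injective on $\SVT^m(\lambda/\mu)$, and its values there are factorizations of a single
$321$-avoiding permutation. Every $\bh\in\HH^{m,\star}$ is the residue of a tableau of some skew shape.
\end{proposition}

\begin{proof}
Fix $\ell$, used to compute contents, and consider partitions $\nu\supseteq\mu$ with at most $\ell$ parts. Call a letter
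$x$ a \defn{step} from $\nu$ if some cell of content $x$ outside $\mu$ is addable to $\nu$ or is a removable corner of
$\nu$. This cell is unique. The step visits it and leads to its union $\nu'$ with $\nu$.

Fill in the entries of a set-valued filling $T$ of $\lambda/\mu$ in increasing order, breaking ties by increasing
content. Their contents spell $\res(T)$ from right to left. Semistandardness says exactly that each cell is completed
before its right and upper neighbors are started. Hence $\bh$ is the residue of a semistandard $T$ with inner shape $\mu$
if and only if its letters, from right to left, are successive steps starting at $\mu$. We recover $T$ by writing $k$ in
the cells visited by the letters of $h^k$. This proves injectivity.

Call the numbers $p_r=\mu_r+\ell+1-r$, for $1\leqslant r\leqslant\ell$, \defn{particles}, and the other positive integers
$q_1<q_2<\cdots$ \defn{holes}. Then $p_r<q_c$ if and only if $(r,c)\notin\mu$. Let $\pi_\nu$ be the permutation with
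$p_r$ in position $\nu_r+\ell+1-r$ and the holes in increasing order elsewhere. Thus $\pi_\mu$ is the identity, and
exactly $\nu_r$ holes precede $p_r$ in $\pi_\nu$. So positions $x,x+1$ of $\pi_\nu$ read $p_rq_c$ precisely when $(r,c)$ is
an addable cell of content $x$, and they read $q_cp_r$ precisely when $(r,c)$ is a removable corner of content $x$.
Consequently,
\begin{equation}\label{eq.step}
	x\text{ is a step from }\nu\iff\text{positions $x,x+1$ of $\pi_\nu$ hold a particle and a larger hole},
\end{equation}
in either order, and in that case the letter $x$ sends $\pi_\nu$ to $\pi_{\nu'}$. Therefore $\res(T)$ sends the identity
to $\pi_\lambda$. This is a union of two increasing subsequences, so it avoids $321$.

Conversely, suppose that $\bh\in\HH^{m,\star}$ sends the identity to $\pi$. Take as particles the values that are preceded
in $\pi$ by a larger value; this determines $\ell$ and $\mu$. The two values on which any letter of $\bh$ acts are
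inverted in $\pi$. The smaller one is thus a particle, and the larger one is a hole because $\pi$ avoids $321$.
By~\eqref{eq.step} and induction, the letters are successive steps from $\mu$ to some $\lambda$, and $\pi=\pi_\lambda$.
Every particle is preceded in $\pi$ by a hole, so $\ell(\lambda)=\ell$. Hence $\bh$ is a residue.
\end{proof}

\begin{theorem}\label{thm.res}
For $T\in\SVT^m(\lambda/\mu)$ and $1\leqslant i<m$, with the convention $\res(0)=0$, we have
\[
	f_i^\star(\res(T))=\res(f_i(T))\qquad\text{and}\qquad e_i^\star(\res(T))=\res(e_i(T)).
\]
\end{theorem}

\begin{proof}
The bracket sequence of $\res(T)$ in Definition~\ref{def.star} is that of $\diag(T)$. By Lemma~\ref{lem.blocks}(1), the
two lowering operators vanish together, and otherwise the letter $x$ chosen by $f_i^\star$ is the content of the cell $b$
chosen by $f_i$. By Lemma~\ref{lem.blocks}(2), we have $x+1\in h^i\cap h^{i+1}$ if and only if $b^\rightarrow$ contains
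both $i$ and $i+1$. So the two rules agree. For $e_i$, use $y-1$ and $b^\leftarrow$ instead.
\end{proof}

\subsection{Embedding into words}
\label{sec.word}

An entry of $T$ is \defn{extra} if it is not the minimum of its cell. Only the leftmost copy of a number in a row can be
extra. For a row $R$, let $\rho(R)$ list the extra entries in decreasing order and then the minima from left to right.
The word $\rho(T)$ of~\cite{BM12} is the product of the words $\rho(R)$, from the top row down.

\begin{proposition}\label{prop.rho}
The map $\rho$ commutes with all $e_i$ and $f_i$, and it is injective on each connected component of
$\SVT^m(\lambda/\mu)$.
\end{proposition}

\begin{proof}
Let the row $R$ have $p$ entries $i$ and $q$ entries $i+1$, and restrict $\row(R)$ and $\rho(R)$ to these letters.

\smallskip\noindent
\textbf{Case 1:} No cell of $R$ contains both letters. An extra $i+1$ then shares its cell with an entry less than $i$,
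which forces $p=0$. So both restrictions are $i^p(i+1)^q$.

\smallskip\noindent
\textbf{Case 2:} Some cell contains both. The restrictions are $i^{p-1}(i+1)\,i\,(i+1)^{q-1}$ and
$(i+1)\,i^p(i+1)^{q-1}$. Cancelling one pair leaves $i^{p-1}(i+1)^{q-1}$ in both.

\smallskip
Thus each row contributes the same numbers of unpaired letters $i$ and $i+1$ to $\row(T)$ as to $\rho(T)$. By
Lemma~\ref{lem.blocks}(1), each operator kills $T$ if and only if it kills $\rho(T)$. Moreover, if $f_i$ acts on $T$ in
the row $R$, then it acts on $\rho(T)$ by raising the last $i$ of $\rho(R)$.

In Case~1, $f_i$ raises the rightmost $i$ of $R$, which has the same effect on $\rho(R)$. In Case~2, the chosen cell $b$
holds the $(p-1)$-st $i$ of $R$, so $b^\rightarrow$ contains both letters and has minimum $i$. The move shifts the extra
$i+1$ from $b^\rightarrow$ to $b$ and raises this minimum to $i+1$, again with the same effect. Hence $\rho$ commutes
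with $f_i$, and by Lemma~\ref{lem.blocks}(3) with $e_i$.

The number of entries in each row is constant on a component, so there $\rho(T)$ determines the minima and the extra
entries of every row. An extra entry $z$ lies in the last cell of its row with minimum less than $z$. This recovers $T$.
\end{proof}

\begin{theorem}\label{thm.crystal}
The operators $e_i^\star,f_i^\star$ make $\HH^{m,\star}$ a Stembridge crystal of type $A_{m-1}$, and they preserve the
underlying permutation and the number of letters. Each connected component is isomorphic to some $\SSYT^m(\nu)$, by the
map $\res(T)\mapsto\ins(\rho(T))$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.res} and Theorem~\ref{thm.res}, each component is the isomorphic image under $\res$ of a
component of some $\SVT^m(\lambda/\mu)$, and consists of factorizations of one permutation. Now apply
Proposition~\ref{prop.rho} and Fact~\ref{fact}, noting that $\res$ and $\rho$ preserve weights.
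\end{proof}

\section{The $\star$-insertion}
\label{sec.insertion}

We recall the algorithm in Section~\ref{sec.alg} and realize it by crystal operators in Section~\ref{sec.key}.
Statement (B) is deduced in Section~\ref{sec.main}.

\subsection{The algorithm}
\label{sec.alg}

Call a tableau \defn{row-strict} if its transpose is a semistandard tableau of partition shape.

\begin{definition}[\cite{MPPS20}]\label{def.ins}
A letter $x$ is inserted into a strictly increasing row $R$ as follows.
\begin{description}
\item[Case 1] If $x$ exceeds every letter of $R$, it is appended and there is no output.
\item[Case 2] If $x\notin R$ and $R$ has a larger letter, then $x$ replaces the least such letter $y$, and $y$ is output.
\item[Case 3] If $x\in R$, the row is unchanged, and the output is the least $y$ with $\{y,y+1,\dots,x\}\subseteq R$.
\end{description}
To insert into a tableau, start in the bottom row and insert each output into the next row. Inserting the letters of
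$\bh\in\HH^{m,\star}$ from right to left into the empty tableau gives $P^\star(\bh)$. The filling $Q^\star(\bh)$ has the
entry $k$ in the cells created by the letters of $h^k$.
\end{definition}

\begin{lemma}\label{lem.strict}
The tableau $P^\star(\bh)$ is row-strict.
\end{lemma}

\begin{proof}
In every case $x$ takes the place of the first entry that is at least $x$, or is appended if there is none. So rows stay
strictly increasing and no entry grows. An output $y$ was an entry of its row, say in column $j$. By induction, column $j$
of the next row is vacant or holds an entry at least $y$. Hence $y$ lands in a column $j'\leqslant j$, on top of an entry
that is at most $y$.
\end{proof}

If $P$ is row-strict with rows $R_1,\dots,R_s$ from the bottom up, and $s\leqslant m$, define the decreasing
factorization with $m$ factors
\[
	\fac_m(P)=(R_1)(R_2)\cdots(R_s)(\;)\cdots(\;).
\]
Its word is the reverse of $\row(P)$.

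\begin{lemma}\label{lem.lowest}
The lowest weight elements of $\HH^{m,\star}$ are the factorizations $\fac_m(P)$, where $P$ is row-strict with at most
$m$ rows and $\row(P)$ is fully-commutative.
\end{lemma}

\begin{proof}
All closing brackets are paired if and only if, for each $j$, the $j$-th closing bracket is preceded by at least $j$
opening ones. So $f_i^\star(\bh)=0$ if and only if $|h^{i+1}|\geqslant|h^i|$ and, for each $j\leqslant|h^i|$, the $j$-th
smallest letter of $h^{i+1}$ is at most the $j$-th smallest letter of $h^i$.
\end{proof}

\subsection{Insertion by crystal operators}
\label{sec.key}

The operator $f_i^\star$ sees only two adjacent factors, and its rule does not depend on $i$. We write $f^\star$ for this
rule.

\begin{example}
Inserting $4$ into the row $1346$ leaves the row unchanged and outputs $3$. Correspondingly,
\[
	(4)(6431)\xrightarrow{f^\star}(64)(431)\xrightarrow{f^\star}(643)(31)\xrightarrow{f^\star}(6431)(3).
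\]
\end{example}

\begin{lemma}\label{lem.key}
Each of the following changes to two adjacent factors of a fully-commutative factorization is made by a power of
$f^\star$.
\begin{enumerate}
\item $(\;)(R)\to(R)(\;)$.
\item $(x)(R)\to(R')(y)$, where inserting $x$ into $R$ gives the row $R'$ and the output $y$. If there is no output, the
right factor is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that if $z$ is the largest unpaired letter of the right factor and $z+1$ is not in that factor, then $f^\star$ just
moves $z$ to the left factor. In (1), and in Case~1 of the insertion, nothing is ever paired, and all letters of $R$ move
across, largest first.

In Cases~2 and~3, $x$ is paired with the least $a\in R$ such that $a\geqslant x$. First the letters of $R$ greater than
$a$ move across, largest first. They create no new pairs, since each exceeds all the letters left behind. In Case~2 we
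have $a=y$.

In Case~3, the letter $t=x$ is now both the minimum of the left factor and the maximum of the right factor, so its two
copies form the only pair. If $t-1$ is in the right factor, then $f^\star$ adds $t-1$ on the left and removes $t$ on the
right. This is the same situation with $t-1$ in place of $t$. We continue until $t=y$.

In both cases the right factor now consists of the paired letter $y$ and the letters of $R$ less than $y$. These are at
most $y-2$ and are smaller than everything in the left factor. So they move across, largest first, while $y$ keeps its
partner. The right factor ends as $(y)$. The left factor ends as $(R\setminus\{y\})\cup\{x\}$ in Case~2 and as $R$ in
Case~3, as required.
\end{proof}

\begin{proposition}\label{prop.P}
For $\bh\in\HH^{m,\star}$, the tableau $P^\star(\bh)$ has at most $m$ rows, and $\fac_m(P^\star(\bh))$ is the lowest weight
element of the component of $\bh$.
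\end{proposition}

\begin{proof}
Let $x_N\cdots x_1$ be the word of $\bh$. We work in $\HH^{M,\star}$ with $M\geqslant\max(m,N)$, padding factorizations
with empty factors. By Lemma~\ref{lem.key}(1), the component does not depend on where the empty factors are put, so we
omit them. By Case~1 of Lemma~\ref{lem.key}(2), splitting the largest letter off a factor does not change the component
either. Hence $\bh$ is connected to $(x_N)\cdots(x_1)$.

Let $R_1,\dots,R_s$ be the rows of the tableau after $x_1,\dots,x_t$ have been inserted, and consider
\[
	(x_N)\cdots(x_{t+1})(R_1)\cdots(R_s).
\]
Apply Lemma~\ref{lem.key}(2) to $(x_{t+1})(R_1)$, then to the output and $(R_2)$, and so on. This gives the corresponding
factorization for $t+1$. By induction, $\bh$ is connected to $\fac_M(P^\star(\bh))$, which is of lowest weight by
Lemmas~\ref{lem.strict} and~\ref{lem.lowest}.

By Lemma~\ref{lem.lowest}, the lowest weight element of the component of $\bh$ in $\HH^{m,\star}$ is $\fac_m(P)$ for
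some $P$. Then $\fac_M(P)$ is also of lowest weight and connected to $\bh$ in $\HH^{M,\star}$. A component has only one
lowest weight element by Theorem~\ref{thm.crystal}, so $P=P^\star(\bh)$.
\end{proof}

\subsection{The $\star$-insertion as a crystal isomorphism}
\label{sec.main}

It remains to identify the recording tableau, which we do by applying Proposition~\ref{prop.P} to each suffix
$h^k\cdots h^1$.

\begin{theorem}\label{thm.main}
The map $\bh\mapsto(P^\star(\bh),Q^\star(\bh))$ is a bijection from $\HH^{m,\star}$ to the set of pairs $(P,Q)$ of equal
shape such that $P$ is row-strict, $\row(P)$ is fully-commutative, and $Q$ is semistandard with entries in $[m]$.
We have $f_i^\star(\bh)\neq0$ if and only if $f_i(Q^\star(\bh))\neq0$, and in that case
\[
	P^\star(f_i^\star(\bh))=P^\star(\bh)\qquad\text{and}\qquad Q^\star(f_i^\star(\bh))=f_i(Q^\star(\bh)).
\]
The same holds for $e_i^\star$ and $e_i$. Furthermore, $Q^\star(\res(T))=\ins(\rho(T))$ for all
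$T\in\SVT^m(\lambda/\mu)$.
\end{theorem}

\begin{proof}
Let $C$ be a component and $\Phi\colon C\to\SSYT^m(\nu)$ an isomorphism as in Theorem~\ref{thm.crystal}. We claim that
$Q^\star=\Phi$ on $C$. Fix $\bh\in C$ and $k\in[m]$, and let $\kappa$ be the shape filled by the entries at most $k$ in
$\Phi(\bh)$. Apply lowering operators of index less than $k$ to $\bh$ and $\Phi(\bh)$ in parallel, until none applies.
The subtableau of shape $\kappa$ becomes the lowest weight element of $\SSYT^k(\kappa)$, of weight
$(\kappa_k,\dots,\kappa_1)$. By Proposition~\ref{prop.P}, the suffix $h^k\cdots h^1$ becomes
$\fac_k(P^\star(h^k\cdots h^1))$. Since $\Phi$ preserves weights, $P^\star(h^k\cdots h^1)$ has shape $\kappa$. By
definition, this is the shape filled by the entries at most $k$ in $Q^\star(\bh)$. As $k$ was arbitrary, the claim follows.

This proves the assertions about $Q^\star$. By Lemma~\ref{lem.lowest} and Proposition~\ref{prop.P}, the fibers of
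$P^\star$ are exactly the components, and its values are all row-strict $P$ with at most $m$ rows and $\row(P)$
fully-commutative. On the fiber over $P$, the map $Q^\star=\Phi$ is a bijection onto $\SSYT^m(\sh(P))$, where $\sh(P)$
is the shape of $P$.
\end{proof}

\begin{example}
For $T$ and $\bh=(42)(\;)(42)(31)$ as in Example~\ref{ex.res}, Definition~\ref{def.ins} gives
\[
\ytableausetup{boxsize=1.5em,centertableaux}
	P^\star(\bh)=\begin{ytableau}3\\1&4\\1&2&4\end{ytableau}
	\qquad\text{and}\qquad
	Q^\star(\bh)=\begin{ytableau}4\\2&4\\1&1&2\end{ytableau}\,.
\]
The lowest weight element of the component of $\bh$ is $(421)(41)(3)(\;)$, and $Q^\star(\bh)$ is the Schensted insertion
tableau of $\rho(T)=412412$.
\end{example}

\begin{remark}
Summing~\eqref{eq.G} over components gives the Schur expansion of~\cite{FG98} for fully-commutative $w$ in the form
$\mathfrak{G}_w=\sum_P\beta^{|\sh(P)|-\ell(w)}s_{\sh(P)}$. Here $P$ runs over the row-strict tableaux for which the
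reverse of $\row(P)$ represents $w$ in the $0$-Hecke monoid.
\end{remark}

\section{Compatibility with uncrowding}
\label{sec.uncrowd}

We finish by reading off the relation with uncrowding from the last formula of Theorem~\ref{thm.main}.

An \defn{uncrowding step}~\cite{Buc02,BM12} finds the highest row of $T$ with an extra entry, removes the largest extra
entry of that row, and inserts it into the rows above by Schensted bumping. Repeating this until no extra entries remain
produces a semistandard tableau $\widetilde P(T)$. If $T$ has inner shape $\mu$, let $\widehat T$ be the tableau of
partition shape obtained by adding $\ell(\mu)$ to all entries and filling row $r$ of $\mu$ with the letter $r$. The
recording tableau $\widetilde Q(T)$ of the modified $\star$-insertion of~\cite{MPPS20} is obtained from
$Q^\star(\res(\widehat T))$ by deleting the entries at most $\ell(\mu)$ and subtracting $\ell(\mu)$ from the others.

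\begin{corollary}\label{cor.uncrowd}
For every $T\in\SVT^m(\lambda/\mu)$ we have $\widetilde Q(T)=\widetilde P(T)$.
\end{corollary}

\begin{proof}
First let $\mu=\emptyset$. Suppose that an uncrowding step inserts $x$ into the tableau $S$ formed by the higher rows.
It changes $\rho(T)=\row(S)\,x\,v$ into $\row(S\leftarrow x)\,v$ for some word $v$, so it preserves $\ins(\rho(T))$.
Hence $\widetilde P(T)=\ins(\rho(T))$, which equals $Q^\star(\res(T))$ by Theorem~\ref{thm.main}.

For general $\mu$, apply this to $\widehat T$. The entries in $\mu$ are not extra, and they are smaller than every inserted
letter, so they never move. Thus $\widehat T$ is uncrowded exactly as $T$ is, up to the shift by $\ell(\mu)$.
\end{proof}

\end{document}
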